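\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lm}{\mathbb{L}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Int}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Generalized Persistence Diagrams Are Hard to Compute,\\ Even When They Are Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

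\begin{document}
\maketitle

\begin{abstract}
The generalized persistence diagram, or signed barcode, of a persistence module is the M\"obius inversion of its generalized ranks over all intervals. Each rank can be computed in polynomial time. It has been open whether the multiplicity of a given interval can, and no algorithm was known that computes the barcode in time polynomial in its size. We settle both questions, over every field and already for two parameters. The multiplicity is GapP-complete, hence \#P-hard, even for degree-$0$ homology of a bifiltered graph. The spread Euler characteristic is GapP-hard as well. An output-polynomial algorithm exists if and only if $\mathrm{P}=\mathrm{NP}$, and deciding whether two bifiltrations have the same barcode is coNP-complete. In positive degrees, computing the barcode stays NP-hard under randomized reductions when it is promised to have no more bars than the input has simplices. On the positive side, for two parameters and a finite field, both computations become polynomial when the indecomposable summands have bounded pointwise dimension.
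\end{abstract}

\section{Introduction}
The barcode of a one-parameter persistence module can be obtained either by decomposing the module or by a M\"obius inversion of its ranks. With several parameters the decomposition no longer consists of intervals~\cite{CZ09}, but the inversion survives. Building on Patel~\cite{Patel18}, Kim and M\'emoli~\cite{KM21} assigned a \emph{generalized rank} to every interval and inverted this function. The result is a collection of intervals with integer multiplicities, called the \emph{generalized persistence diagram} or \emph{signed barcode}. If only rectangles are used, the inversion can be computed efficiently, as shown by Botnan, Oppermann, and Oudot~\cite{BOO25}. The version over all intervals is more discriminating, and it returns the usual barcode of every interval decomposable module.

The wish to compute it has motivated a series of algorithms for a single generalized rank. Dey, Kim, and M\'emoli~\cite{DKM24} reduced the two-parameter case to zigzag persistence. Dey and Xin~\cite{DX24} treated all finite posets by unfolding a module to a zigzag module, and Dey and Lesnick~\cite{DL26} improved the bounds using minimal initial functors. Thus every term of the M\"obius inversion is computable in polynomial time. The inversion itself is less well understood. Kim, Kim, and Lee~\cite{KKL25} showed that the barcode can have super-polynomially many bars, and that the inversion formula for one bar can have exponentially many terms.

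These results leave two possibilities open. First, one multiplicity might be computable without expanding the formula, as happens for determinants. The recent survey of Bauer, Br\"ustle, and Scoccola~\cite{BBS26} records this as unknown, both for the signed barcode and for its homological counterpart, the spread Euler characteristic. Second, the whole barcode might be computable quickly whenever it is small. Such an output-sensitive algorithm exists for the M\"obius inversion of the birth-death function~\cite{MP21}, and interval decomposable modules can be handled in polynomial time~\cite{DJK25,DKM24}.

In this paper we rule out both possibilities unless $\mathrm{P}=\mathrm{NP}$, and we find a parameter that restores them. All lower bounds hold for two parameters, and hence for more, over any field. Writing $t$ for the size of the filtration, the main results are:
\begin{itemize}
\item The multiplicity of a given interval is GapP-complete, already for degree-$0$ homology of series-parallel graphs. Under the strong exponential time hypothesis, inclusion-exclusion over generalized ranks is optimal even in the base of the exponential (Theorem~\ref{thm:one}). The GapP-hardness extends to the spread Euler characteristic (Theorem~\ref{thm:euler}) and to function-Rips bifiltrations of points in the plane (Theorem~\ref{thm:rips}).
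\item The barcode can be computed in time polynomial in input and output size if and only if $\mathrm{P}=\mathrm{NP}$. Checking a proposed barcode and comparing the barcodes of two filtrations are coNP-complete (Theorem~\ref{thm:small}). By contrast, isomorphism of the modules themselves is decidable in polynomial time over a fixed finite field~\cite{CIK97}.
\item In positive degrees the problem stays hard, unless $\mathrm{NP}=\mathrm{RP}$, under the promise that there are at most $t$ bars, as there are for one parameter (Theorem~\ref{thm:promise}).
\item Let the field be finite, and let all indecomposable summands of a two-parameter module have pointwise dimension at most $g$. Then one multiplicity is computable in $2^{O(g^2)}t^{O(1)}$ time, and a barcode with $s$ bars in $2^{O(g^2)}(t+s)^{O(1)}$ time (Theorem~\ref{thm:algo}).
\end{itemize}

\section{Preliminaries and idea}
\subsection{Persistence modules and bifiltrations}
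We fix an arbitrary field $\F$. We write $[n]=\{1,\ldots,n\}$, and $\ind{\cdot}$ is $1$ if its argument holds and $0$ otherwise.

For a finite poset $P$, a \emph{$P$-module} $\M$ is a functor from $P$ to finite dimensional $\F$-vector spaces. A set $I\subseteq P$ is \emph{convex} if it contains every point lying between two of its points. An \emph{interval}, also called a spread, is a nonempty convex set that is connected in the Hasse diagram. The \emph{interval module} $\Int^I$ is $\F$ on $I$, with identity maps, and zero elsewhere. More generally, a module on a convex subset extends by zero to a $P$-module. We write $p^\uparrow=\{q: q\geq p\}$ and $p^\downarrow=\{q:q\leq p\}$.

\begin{definition}
Let $\Gamma_n=\{0,\ldots,n-1\}^2$, $n\geq 2$, with the product order. A \emph{bifiltration} $F$ over $\Gamma_n$ is a finite simplicial complex in which every simplex has one grade in $\Gamma_n$, at least as large as the grades of its faces. The simplices of grade at most $p$ form a complex $K_p$, and $H_k(F)$ is the module $p\mapsto H_k(K_p;\F)$. The \emph{size} $t$ of $F$ is the maximum of $n$ and the number of simplices.
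\end{definition}

We need a polynomial-size form of the realization theorem of Carlsson and Zomorodian~\cite{CZ09}.

\begin{proposition}\label{prop:realize}
Fix $k\geq 1$. Let $\M$ be a $\Gamma_n$-module whose maps along the edges of the Hasse diagram are given by matrices with entries in $\{0,1\}$. Then a bifiltration $F$ with $H_k(F)\cong\M$ can be constructed in polynomial time.
\end{proposition}
\begin{proof}
Put a base vertex at the origin. For each basis vector $e$ of each $\M(p)$, add at grade $p$ a loop $\gamma_e$ of three edges through the base vertex. For each Hasse edge $p\to q$ and each basis vector $e$ of $\M(p)$, with image $e_1+\cdots+e_j$, attach at grade $q$ a disk along $\gamma_e^{-1}\gamma_{e_1}\cdots\gamma_{e_j}$. To attach a disk simplicially along a closed edge path $v_1\cdots v_\ell$, use new vertices $w_1,\ldots,w_\ell,o$ and the triangles $v_iv_{i+1}w_i$, $v_{i+1}w_iw_{i+1}$, $w_iw_{i+1}o$, with indices modulo $\ell$.

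Now $H_1(K_r)$ is $\bigoplus_{p\leq r}\M(p)$ modulo the relations identifying each vector with its images. This is the colimit of $\M$ over $r^\downarrow$, which is $\M(r)$, naturally in $r$. For $k>1$, suspend $k-1$ times.
\end{proof}

The module $H_0(F)$ has $0/1$ matrices in the bases given by components. So polynomial-time reductions that produce modules in degree $0$ carry over to every degree.

\subsection{Generalized ranks and signed barcodes}
\begin{definition}[\cite{KM21}]
The \emph{generalized rank} $\rk_\M(I)$ over an interval $I$ is the rank of the canonical map from the limit of $\M|_I$ to its colimit. The \emph{signed barcode} of $\M$ is the unique integer function $\dgm_\M$ on intervals with
\begin{equation}\label{eq:dgm}
\rk_\M(I)=\sum_{J\supseteq I}\dgm_\M(J)\qquad\text{for all intervals } I.
\end{equation}
A \emph{bar} is an interval $J$ whose \emph{multiplicity} $\dgm_\M(J)$ is nonzero.
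\end{definition}

Both functions are additive under direct sums, and $\rk_{\Int^J}(I)=\ind{I\subseteq J}$. For $\M=H_k(F)$, each generalized rank is computable in polynomial time by linear algebra over the prime field of $\F$. Viewing $F$ as a filtration over $\R^2$ does not change the barcode, apart from thickening grid points to half-open cells~\cite[Theorem C(iii)]{CKM22}.

\begin{proposition}\label{prop:constant}
Let $I$ be an interval and $V$ a vector space.
\begin{enumerate}
\item If $\M(p)=V/W_p$ on $I$, with the quotient maps, then $\rk_\M(I)=\dim \big(V/\sum_{p\in I}W_p\big)$.
\item If $\M(p)=U_p\subseteq V$ on $I$, with the inclusions, then $\rk_\M(I)=\dim\bigcap_{p\in I}U_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) As $I$ is connected, a cocone is a single linear map on $V$ that vanishes on all $W_p$. So the colimit is $V/\sum W_p$, and the sections given by vectors of $V$ map onto it. (2) The limit is $\bigcap U_p$, and its inclusion into $V$ factors through the colimit.
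\end{proof}

\begin{theorem}[{\cite[Theorem 3.12]{DKM24}}]\label{thm:dkm}
Every finite interval $I\subset\Z^2$ contains a zigzag path $\partial I$, possibly with repeated points, with the following property. For every module $\M$, the rank $\rk_\M(I)$ is the number of full interval summands of the zigzag module read along $\partial I$.
\end{theorem}

This unfolding shows that ranks multiply under the pointwise tensor product, as Kinser~\cite{Kinser08} proved for trees.

\begin{proposition}\label{prop:tensor}
For $\Gamma_n$-modules, $\rk_{\M\otimes\N}(I)=\rk_\M(I)\,\rk_\N(I)$.
\end{proposition}
\begin{proof}
Decompose both modules along $\partial I$. On a zigzag, $\Int^J\otimes\Int^{J'}\cong\Int^{J\cap J'}$, and this is full exactly when both factors are.
\end{proof}

A \emph{cover} of an interval $I$ is a point $p\notin I$ such that $I\cup\{p\}$ is an interval. Let $\cov(I)$ be the set of covers. A cover is \emph{upper} or \emph{lower} according as it lies above or below a point of $I$. By convexity, the upper covers are pairwise incomparable, and so are the lower ones. Write $\langle X\rangle$ for the convex hull of $X$ in $P$. For grids, the next formula is due to Asashiba, Escolar, Nakashima, and Yoshiwaki~\cite{AENY23a}.

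\begin{proposition}\label{prop:cover}
$\displaystyle\dgm_\M(I)=\sum_{A\subseteq\cov(I)}(-1)^{|A|}\,\rk_\M(\langle I\cup A\rangle)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:dgm}, the right side is the sum of $\dgm_\M(J)$ over the intervals $J\supseteq I$ containing no cover of $I$. If $J\supsetneq I$, then by connectedness some point of $J\setminus I$ is comparable to a point of $I$, say above it. A minimal point of $J\setminus I$ among those above a point of $I$ is a cover. Hence only $J=I$ contributes.
\end{proof}

\subsection{Complexity notions}
The class GapP consists of the differences of two \#P functions~\cite{FFK94}. We call a function $h$ \emph{GapP-hard} if every $f\in\mathrm{GapP}$ equals $h\circ R$ for a polynomial-time map $R$, and \emph{GapP-complete} if in addition $h\in\mathrm{GapP}$. For such an $h$, testing $h\neq0$ is NP-hard and testing $h>0$ is PP-hard.

The exponential time hypothesis (ETH) implies that 3-SAT has no algorithm running in $2^{o(|\psi|)}$ time on formulas $\psi$ of length $|\psi|$~\cite{IPZ01}. Its strong form (SETH) implies that CNF-SAT on $\nu$ variables has no $(2-\varepsilon)^\nu|\psi|^{O(1)}$ time algorithm for any $\varepsilon>0$~\cite{IP01}. Finally, if a randomized polynomial-time algorithm decides 3-SAT on formulas with at most one satisfying assignment, then $\mathrm{NP}=\mathrm{RP}$~\cite{VV86}.

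\subsection{Idea of the reductions}
Color the edges of a graph with $n$ colors, and let the colors enter at $n$ pairwise incomparable grades. Let $y_i\in\{0,1\}$ indicate that color $i$ is absent. The number of components is then a polynomial in $y_1,\ldots,y_n$, and we show that the bars are exactly its monomials. One multiplicity is hard because the top coefficient can count satisfying assignments.

The barcodes in that reduction are huge, so it says nothing about output-sensitive algorithms. For those we use cancellation. Put $u=\sum_i y_i$. A cycle with one edge of each color has $u+\ind{u=0}$ components, which gives $2^n-n$ bars. Its Cartesian square, with the two coordinate circles through a base point permanently connected, has $(u-1)^2+1-\ind{u=0}$ components, and again exponentially many bars. Their disjoint union has $2+2\sum_{i<j}y_iy_j$ components, and so only $\binom n2+1$ bars. We combine such pairs into a graph in which the exponential part cancels if and only if a given formula is unsatisfiable. A tensor product then shrinks the trace of each satisfying assignment to four zigzag-shaped bars.

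\section{Colored graphs and their barcodes}
\begin{definition}
An \emph{$n$-colored graph} $G$ is a simple graph whose edges have colors in $\{0,1,\ldots,n\}$. For $S\subseteq[n]$, let $G_S$ consist of all vertices and the edges with color in $S\cup\{0\}$, and let $c_G(S)$ be its number of components. Put
\[
a_i=(i-1,\,n-i)\in\Gamma_n,\qquad i\in[n].
\]
In the bifiltration $F_G$, the edges of color $i\geq1$ have grade $a_i$, and all other simplices have grade $(0,0)$.
\end{definition}

Let $y_i(S)=\ind{i\notin S}$ and $y_A=\prod_{i\in A}y_i$. Every function $c:2^{[n]}\to\Z$ has a unique expansion $c=\sum_{A\subseteq [n]}\widehat c(A)\,y_A$, and we speak of its coefficients and its degree accordingly. By inclusion-exclusion, the top coefficient is
\begin{equation}\label{eq:top}
\widehat c([n])=\sum_{S\subseteq[n]}(-1)^{|S|}c(S).
\end{equation}
Let $D_A=\Gamma_n\setminus\bigcup_{i\in A}a_i^\uparrow$. These sets are distinct downsets containing the origin, and hence intervals. The covers of the triangle $\Delta_n=D_{[n]}$ are $a_1,\ldots,a_n$.

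\begin{proposition}\label{prop:bars}
For $\M=H_0(F_G)$ we have $\rk_\M(I)=c_G(\{i: I\cap a_i^\uparrow\neq\emptyset\})$. Moreover $\dgm_\M(D_A)=\widehat{c_G}(A)$ for all $A\subseteq[n]$, and $\dgm_\M$ vanishes on all other intervals.
\end{proposition}
\begin{proof}
The space $\M(p)$ is the space of $0$-chains of $G$ modulo the boundaries of the edges of $K_p$. So the first claim is Proposition~\ref{prop:constant}(1). For $S=\{i: I\cap a_i^\uparrow\neq\emptyset\}$ we have $y_A(S)=\ind{I\subseteq D_A}$. Hence $\rk_\M(I)=\sum_A\widehat{c_G}(A)\ind{I\subseteq D_A}$, and the uniqueness in~\eqref{eq:dgm} finishes the proof.
\end{proof}

\begin{remark}
Subspaces placed on an antidiagonal were used in~\cite{CKM22,KKL25} to make the M\"obius inversion fail or grow large. If every edge of a connected graph has its own color, then~\eqref{eq:top} is, up to sign, Crapo's beta invariant~\cite{Crapo67}, which is \#P-hard~\cite{Annan95}. We do not use this fact. Letting edges share colors is what gives our completeness and cancellation results.
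\end{remark}

We control components with classical series-parallel switching networks. A \emph{monotone formula} $\phi$ is built with $\wedge$ and $\vee$ from variables $x_0,\ldots,x_n$. Its value $\phi(S)\in\{0,1\}$ is obtained by setting $x_i=\ind{i\in S\cup\{0\}}$, so $x_0$ is always true. Define a colored graph $\Net(\phi)$ with two terminals as follows. The graph $\Net(x_i)$ is a path of two edges with colors $i$ and $0$. Conjunction is series composition and disjunction is parallel composition. The result is simple, planar, and of size $O(|\phi|)$.

\begin{proposition}\label{prop:net}
\begin{enumerate}
\item The terminals are connected in $\Net(\phi)_S$ if and only if $\phi(S)=1$.
\item Let $H$ be a loopless multigraph whose edges are labeled by monotone formulas, each in at most $d$ variables. Let $c_H(S)$ count the components after deleting the edges whose label is false on $S$. If $G$ is obtained by replacing every edge with the network of its label, then $c_G-c_H$ has degree at most $d$.
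\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows by induction on $\phi$. By (1), the components of $G_S$ containing a vertex of $H$ are counted by $c_H(S)$. Every other component lies inside one network, and the number of these in a given network depends on at most $d$ variables.
\end{proof}

\section{The multiplicity of one interval}
\begin{theorem}\label{thm:one}
Fix $k\geq0$.
\begin{enumerate}
\item The function $(F,I)\mapsto\dgm_{H_k(F)}(I)$ is GapP-complete. For $k=0$ this holds even for bifiltered series-parallel graphs and $I=\Delta_n$.
\item Under ETH, for $k=0$, no algorithm decides in $2^{o(t)}$ time whether $I$ is a bar.
\item Under SETH, for every $\varepsilon>0$, no algorithm decides this in $(2-\varepsilon)^{|\cov(I)|}\,t^{O(1)}$ time.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:cover} gives an algorithm with running time $2^{|\cov(I)|}t^{O(1)}=2^{O(t)}$, so (2) and (3) are tight. By (1), a multiplicity cannot be approximated within any factor in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

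The proof uses a block form of the usual encoding of negations by extra variables. A related reduction for Euler characteristics of simplicial complexes appears in~\cite{RS13}.

Let $\psi$ be a CNF formula in $z_1,\ldots,z_\nu$. A \emph{code} partitions these variables into blocks and gives the $j$th block its own set $E_j$ of colors. It also assigns to the truth assignments of that block distinct subsets of $E_j$, called \emph{codewords}, none containing another. For an assignment $z$ of all variables, let $X(z)$ be the union of its codewords. For a literal $\ell$, let $\ell^*$ say that $S$ contains the codeword of some block assignment making $\ell$ true. Define two monotone formulas:
\begin{itemize}
\item $\alpha$ says that some $S\cap E_j$ properly contains a codeword;
\item $\beta$ says that every $S\cap E_j$ contains a codeword, and that $\psi$ holds after each literal $\ell$ is replaced by $\ell^*$.
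\end{itemize}
If the sets $E_j$ have bounded size, both formulas have length $O(|\psi|)$.

\begin{proposition}\label{prop:code}
The difference $(\alpha\vee\beta)(S)-\alpha(S)$ is $1$ if $S=X(z)$ for a satisfying assignment $z$ of $\psi$, and $0$ otherwise.
\end{proposition}
\begin{proof}
The difference is $1$ exactly when $\beta$ holds and $\alpha$ fails. This forces each $S\cap E_j$ to be a codeword, so $S=X(z)$ for a unique $z$. On $X(z)$ the formula $\alpha$ fails and each $\ell^*$ has the value $\ell(z)$, because no codeword contains another. So $\beta(X(z))=\psi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Membership in GapP follows from Proposition~\ref{prop:cover}, by summing separately over even and odd $|A|$. By Proposition~\ref{prop:realize}, it suffices to prove the lower bounds for $k=0$.

Given $\psi$ and a code, number the colors so that $\bigcup_jE_j=[n-2]$. Put
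\[
\phi=\alpha\vee(x_{n-1}\wedge\beta),\qquad G=\Net(\phi\vee x_n).
\]
For $S\subseteq[n-1]$, adding color $n$ joins the terminals, so $c_G(S)-c_G(S\cup\{n\})=1-\phi(S)$. By~\eqref{eq:top} and Propositions~\ref{prop:bars} and~\ref{prop:code},
\begin{align}
\dgm_{H_0(F_G)}(\Delta_n)&=\sum_{S\subseteq[n-1]}(-1)^{|S|}\big(1-\phi(S)\big)\notag\\
&=\sum_{S\subseteq[n-2]}(-1)^{|S|}\big((\alpha\vee\beta)(S)-\alpha(S)\big)
=\sum_{z\models\psi}(-1)^{|X(z)|}.\label{eq:count}
\end{align}
It remains to choose the code.

(1) Let $f=f_0-f_1$ with $f_0,f_1\in\#\mathrm{P}$. From an input $w$, the parsimonious Cook--Levin reduction gives a CNF formula $\psi$ with exactly $f_b(w)$ satisfying assignments in which $z_1=b$, for $b=0,1$. Use blocks of one variable. For $z_1$, encode $0$ and $1$ by disjoint sets of sizes $2$ and $1$. For every other variable use two disjoint sets of size $2$. Then $|X(z)|\equiv z_1\pmod 2$, so~\eqref{eq:count} equals $f(w)$. Here $n=4\nu+1$.

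(2) Use two disjoint sets of size $2$ for every variable. Then~\eqref{eq:count} is the number of satisfying assignments, and $t=O(|\psi|)$.

(3) Fix $h\geq1$ and put $b=\lfloor\log_2\binom{4h}{2h}\rfloor$. Use $\lceil\nu/b\rceil$ blocks of at most $b$ variables, with $|E_j|=4h$ and codewords of size $2h$. Again~\eqref{eq:count} counts satisfying assignments, and
\[
|\cov(\Delta_n)|=n=(4h/b)\,\nu+O(h).
\]
Since $4h/b\to1$, we have $(2-\varepsilon)^{4h/b}<2$ for large $h$. The stated running time would therefore refute SETH.
\end{proof}

\begin{remark}
The same numbers occur at every interval with many covers, in every finite poset. If $|\cov(I)|\geq2n-1$, then $I$ has $n$ upper covers or $n$ lower covers. In the first case, put $H_0(G_\emptyset)$ on $I$, put $H_0(G_{\{i\}})$ on the $i$th of these covers, and put zero elsewhere. In the second case use $H^0$ instead. Propositions~\ref{prop:constant} and~\ref{prop:cover} show that $I$ has multiplicity $\widehat{c_G}([n])$.
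\end{remark}

\subsection{The spread Euler characteristic}
An \emph{interval resolution} of $\M$ is a complex $0\to\N_r\to\cdots\to\N_0\to\M\to0$ in which each $\N_j$ is a finite direct sum of interval modules, and which is exact under $\Hom(\Int^I,-)$ for every interval $I$. Such resolutions exist over finite posets~\cite{AENY23b}. The \emph{spread Euler characteristic} $\chi_\M(J)$ is the alternating sum of the multiplicities of $\Int^J$ in the terms $\N_j$ of a minimal one~\cite{AENY23b,BBH24}. Exactness gives
\begin{equation}\label{eq:hom}
\dim\Hom(\Int^I,\M)=\sum_J\chi_\M(J)\,\dim\Hom(\Int^I,\Int^J).
\end{equation}

\begin{theorem}\label{thm:euler}
For every fixed $k\geq0$, the function $(F,I)\mapsto\chi_{H_k(F)}(I)$ is GapP-hard.
\end{theorem}
\begin{proof}
Again we may take $k=0$. For a module $\M$ on a grid, let $W_p$ be the kernel of $\M(0,0)\to\M(p)$. If $D$ is a nonempty downset, a morphism $\Int^D\to\M$ is a vector at the origin that vanishes outside $D$. In particular, $\dim\Hom(\Int^D,\Int^J)$ is $1$ if $J$ is a downset contained in $D$, and $0$ otherwise. So~\eqref{eq:hom} becomes
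\begin{equation}\label{eq:down}
\dim\bigcap_{p\notin D}W_p=\sum_{\emptyset\neq J\subseteq D,\ J\text{ a downset}}\chi_\M(J).
\end{equation}

Let $G$ be an $n$-colored graph. In $\Gamma_{n+2}$ put $e_i=(i,n+1-i)$ for $0\leq i\leq n+1$. Build a bifiltered graph whose vertices at the origin are the half-edges of $G$. To \emph{link} two half-edges at $p$ means to join them by a new path of two edges of grade $p$. Link
\begin{itemize}
\item at $e_0$, any two half-edges incident to the same vertex of $G$;
\item at $e_{n+1}$, the two halves of every edge;
\item at $e_i$, for $i\in[n]$, the two halves of every edge whose color is not $i$.
\end{itemize}
Let $\M$ be its degree-$0$ homology. The space $W_{e_{n+1}}$ consists of the vectors taking opposite values on the two halves of each edge, which are the $1$-chains of $G$. Under this identification, $W_{e_0}\cap W_{e_{n+1}}$ is the space of $1$-cycles, and $W_{e_i}$ for $i\in[n]$ is the space of $1$-chains avoiding color $i$.

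Let $D=\bigcup_{i\in[n]}e_i^\downarrow$. The points $e_0,e_{n+1}$ are outside $D$. Every other point $p\notin D$ lies above one of them or above two distinct points $e_i$, $i\in[n]$. In the latter case $W_p\supseteq W_{e_{n+1}}$. Hence, for the downset $D\setminus\{e_i:i\in A\}$ with $A\subseteq[n]$, the intersection in~\eqref{eq:down} is the cycle space of $G_{[n]\setminus A}$. The only downset in $D$ containing all of $e_1,\ldots,e_n$ is $D$ itself. Inclusion-exclusion therefore gives
\[
\chi_\M(D)=\sum_{A\subseteq[n]}(-1)^{|A|}\dim H_1(G_{[n]\setminus A}).
\]
By Euler's formula, $\dim H_1(G_S)-c_G(S)$ has degree at most $1$. So $\chi_\M(D)=(-1)^n\,\widehat{c_G}([n])$ by~\eqref{eq:top}. For $f\in\mathrm{GapP}$, apply this to the graph built for $-f$ in the proof of Theorem~\ref{thm:one}(1), for which $n$ is odd.
\end{proof}

\begin{remark}
The proof also covers finitely presented modules and intervals over $\R^2$, with $D$ thickened to half-open cells. A map from an interval module to a module supported in the nonnegative quadrant kills the generators outside the quadrant. It therefore factors through a sum of interval modules supported in the quadrant, so a minimal resolution stays there. In the inclusion-exclusion, remove a sufficiently small square at each outer corner of $D$ in place of the point $e_i$.
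\end{remark}

\subsection{Intervals with few corners}
A common way to reduce the cost is to use only intervals with at most $r$ minimal and at most $r$ maximal points~\cite{CKM22}. There are $t^{O(r)}$ of them. The exponent has to grow with $r$, even for a yes-or-no question.

\begin{theorem}
Fix $r\geq2$ and $\varepsilon>0$. Under SETH, no $O(t^{r-\varepsilon})$ time algorithm decides whether two bifiltered graphs have the same degree-$0$ generalized ranks over all such intervals.
\end{theorem}
\begin{proof}
Split the variables of $\psi$ into $r$ nearly equal blocks. Give each block assignment its own color, which is its codeword. Then $\alpha$ is equivalent to $\bigvee_j\big(z_j^*\wedge(\neg z_j)^*\big)$, so $\alpha$ and $\beta$ have formulas of length $O(|\psi|2^{\nu/r})$. Put
\[
G=\Net(\alpha)\sqcup\Net(\alpha\vee\beta\vee x_0),\qquad
G'=\Net(\alpha\vee x_0)\sqcup\Net(\alpha\vee\beta).
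\]
Then $c_G-c_{G'}=(\alpha\vee\beta)-\alpha$. By Propositions~\ref{prop:bars} and~\ref{prop:code}, all ranks agree if $\psi$ is unsatisfiable. If $z$ satisfies $\psi$, they differ over $\bigcup_{i\in X(z)}a_i^\downarrow$, which has one minimal and $r$ maximal points. The stated running time would decide $\psi$ in $2^{(1-\varepsilon/r)\nu}|\psi|^{O(1)}$ time.
\end{proof}

\section{Small barcodes}
An algorithm is \emph{output-polynomial} if it lists all bars with their multiplicities in $(t+s)^{O(1)}$ time, where $s$ is the number of distinct bars.

\begin{theorem}\label{thm:small}
Fix $k\geq0$. The following hold for degree-$k$ homology of bifiltrations, and for $k=0$ already for bifiltered graphs.
\begin{enumerate}
\item An output-polynomial algorithm for the signed barcode exists if and only if $\mathrm{P}=\mathrm{NP}$.
\item It is coNP-complete to decide whether the signed barcode equals a given list, even if all listed multiplicities are positive.
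\item It is coNP-complete to decide whether two bifiltrations have the same signed barcode.
\item It is NP-hard to decide whether some bar has negative multiplicity.
\end{enumerate}
\end{theorem}

Part (3) has a consequence for any distance between signed barcodes that vanishes exactly on equal pairs. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be approximated from the filtrations within any factor in polynomial time.

\subsection{Cancellation}
\begin{definition}
A pair of $n$-colored graphs $(G^+,G^-)$ \emph{hides} a function $f$ \emph{behind} $\pi$ if $c_{G^\pm}=\pi\pm f$ and all coefficients of $\pi$ are nonnegative.
\end{definition}

The next two propositions produce the graphs needed for Theorem~\ref{thm:small}.

\begin{proposition}\label{prop:hide}
\begin{enumerate}
\item Suppose $c_{G^+}=q^++f$ and $c_{G^-}=q^--f$, where $q^\pm$ have degree at most $d$. By adding components, one obtains a pair hiding $f$ behind a polynomial of degree at most $d$.
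\item If $(G_j^+,G_j^-)$ hides $f_j$ behind $\pi_j$ for $j=1,2$, then some pair hides $2f_1f_2$ behind $2\pi_1\pi_2$.
\end{enumerate}
For fixed $d$, the constructions take time polynomial in $n$, the sizes of the graphs, and the absolute values of the coefficients of $q^\pm$.
\end{proposition}
\begin{proof}
(1) For $A\neq\emptyset$, the graph $\Net(\bigvee_{i\in A}x_i)$ has $1+y_A$ components. For each nonempty $A$ with $|A|\leq d$, add copies of it to $G^+$ and to $G^-$ to raise both coefficients $\widehat{q^\pm}(A)$ to $\max\{\widehat{q^+}(A),\widehat{q^-}(A),0\}$. Then make the constant terms equal and nonnegative by adding isolated vertices.

(2) In a Cartesian product $G\,\square\,G'$, color each edge like the edge of $G$ or $G'$ that it comes from. Then $(G\,\square\,G')_S=G_S\,\square\,G'_S$, so component counts multiply. Take
\[
G^\pm=(G_1^+\,\square\,G_2^\pm)\sqcup(G_1^-\,\square\,G_2^\mp).
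\]
Its component count is $(\pi_1+f_1)(\pi_2\pm f_2)+(\pi_1-f_1)(\pi_2\mp f_2)=2\pi_1\pi_2\pm2f_1f_2$. The coefficients of $\pi_1\pi_2$ are nonnegative because $y_Ay_B=y_{A\cup B}$.
\end{proof}

For the rest of this section, let $\psi$ be a formula in $z_1,\ldots,z_\nu$ whose clauses have at most three literals. By adding variables fixed by unit clauses, we may assume that $\nu\geq12$ and that $\psi$ forces $z_1=1$ and $z_\nu=0$. This does not change the number of satisfying assignments.

Put $n=2\nu$. Give the literal $z_j$ the color $2j$ and the literal $\neg z_j$ the color $2j-1$. Let $X(z)$ be the set of colors of the literals true under $z$, and let
\[
\delta(S)=\ind{S=X(z)\text{ for some }z\models\psi}.
\]

\begin{proposition}\label{prop:sat}
In polynomial time one can construct a polynomial $\pi$ of degree at most $10$ and a pair $(G^+,G^-)$ hiding $2\delta$ behind $\pi$.
\end{proposition}
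\begin{proof}
Let $C_1,\ldots,C_r$ be the clauses $x_{2j-1}\vee x_{2j}$, $j\in[\nu]$, together with the clauses of $\psi$ in which each literal is replaced by the variable of its color. Let $B_j=x_{2j-1}\wedge x_{2j}$. Put
\[
f_1=\ind{\text{all }C_i\text{ are true}},\qquad f_2=\ind{\text{all }B_j\text{ are false}},
\]
so that $\delta=f_1f_2$. Let $u$ count the false $C_i$ and let $v$ count the false $B_j$. These have degrees at most $3$ and $2$. Consider four labeled multigraphs.
\begin{enumerate}
\item[(a)] A cycle with edges labeled $C_1,\ldots,C_r$. It has $u$ components if $u>0$ and one otherwise, so its count is $u+f_1$.
\item[(b)] The Cartesian square of this cycle, with extra edges as follows. Fix a vertex $o$ of the cycle and, for all $w\neq o$, join $(o,w)$ and $(w,o)$ to $(o,o)$ by edges labeled $x_0$. The components of the square are products of two components of the cycle. The extra edges merge exactly those products in which a factor contains $o$. So the count is
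\[
(u+f_1-1)^2+1=(u-1)^2+1-f_1.
\]
\item[(c)] Two vertices joined by parallel edges labeled $B_1,\ldots,B_\nu$. The count is $1+f_2$.
\item[(d)] The complete graph on $[\nu]$, with edge $ij$ labeled $B_i\wedge B_j$. The vertices with $B_j$ false are isolated, and the others, if any, form one component. The count is $v+1-f_2$.
\end{enumerate}
Each label has at most four variables. Replace the edges by networks, as in Proposition~\ref{prop:net}(2). This adds explicit polynomials of degree at most $4$ with polynomially bounded coefficients. By Proposition~\ref{prop:hide}(1), the graphs (a) and (b) yield a pair hiding $f_1$ behind a polynomial of degree at most $6$. Likewise (c) and (d) yield a pair hiding $f_2$ behind one of degree at most $4$. Now apply Proposition~\ref{prop:hide}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Proposition~\ref{prop:realize}, it suffices to prove hardness for $k=0$. Take $\pi$ and $G^\pm$ from Proposition~\ref{prop:sat}. Let $\B$ list the intervals $D_A$ with $\widehat\pi(A)\neq0$, with these positive coefficients as multiplicities. It has $s_0=O(n^{10})$ entries.

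If $\psi$ is unsatisfiable, then $\delta=0$. By Proposition~\ref{prop:bars}, both $F_{G^+}$ and $F_{G^-}$ then have barcode $\B$. Otherwise
\[
\delta=\sum_{z\models\psi}\ \prod_{i\notin X(z)}y_i\prod_{i\in X(z)}(1-y_i)\neq0,
\]
so the two barcodes differ from each other and from $\B$. All monomials of $\delta$ have degree at least $\nu>10$, and its coefficients sum to $\delta(\emptyset)=0$. Hence $\pi+2\delta$ has a negative coefficient. This proves (4) and the hardness in (2) and (3). Both of these problems are in coNP: by~\eqref{eq:dgm}, two barcodes differ if and only if their rank functions differ on some interval, and such an interval can be checked in polynomial time.

For (1), suppose an algorithm lists the barcode within $C(t+s)^C$ steps. Run it on $F_{G^+}$ for $C(t+s_0)^C$ steps. The formula is unsatisfiable if and only if the algorithm has halted with output $\B$. So $\mathrm{P}=\mathrm{NP}$. The converse is Proposition~\ref{prop:peel} below.
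\end{proof}

\subsection{Hiding a zigzag}
When $\psi$ is satisfiable, the barcode above is exponentially large. So there might still be an algorithm that is given a polynomial bound on the number of bars and only has to be correct when the bound is true. In positive degrees we exclude this as well.

\begin{theorem}\label{thm:promise}
Fix $k\geq1$. From $\psi$ one can construct in polynomial time a bifiltration $F$ and a list $\B$ such that the signed barcode of $H_k(F)$ consists of $\B$ and exactly four further bars, of multiplicities $\pm8$, for each satisfying assignment.

Consequently, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm computes the signed barcode under the promise that $\sum_I|\dgm_{H_k(F)}(I)|$ is at most the number of simplices.
\end{theorem}
\begin{proof}
Let $\Sigma=\{(x,y)\in\Gamma_n: n-1\leq x+y\leq n+1\}$. This convex strip consists of the points
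\[
a_i\quad(1\leq i\leq n),\qquad m_i=(i,n-i)\quad(1\leq i<n),\qquad b_i=(i,n-i+1)\quad(1<i<n).
\]
Its Hasse diagram is a chain of squares $a_i<m_{i-1},m_i<b_i$, with the two pendant edges $a_1<m_1$ and $a_n<m_{n-1}$. Removing any of the points $a_i$ or $b_i$ leaves a convex set. For an interval $I\subseteq\Sigma$, put $S=\{i:a_i\in I\}$ and $T=\{i:b_i\in I\}$. By connectedness,
\begin{equation}\label{eq:conn}
a_1,a_n\in I\quad\Longrightarrow\quad I\text{ contains every }m_i\text{ and }S\cup T=[n].
\end{equation}

For a colored graph $G$ define two modules on $\Sigma$, extended by zero. The module $\U_G$ is $H_0(G_{\{i\}})$ at $b_i$ and $H_0(G_\emptyset)$ at the other points, with the quotient maps. The module $\Lm_G$ is $H^0(G_{\{i\}})$ at $a_i$ and $H^0(G_\emptyset)$ at the other points. Here $H^0$ is the space of functions on vertices that are constant on components, and the maps are inclusions. Both modules have $0/1$ matrices in the bases given by components. By Proposition~\ref{prop:constant},
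\[
\rk_{\Lm_G}(I)=c_G(S),\qquad\rk_{\U_G}(I)=c_G(T).
\]

Take $\pi$ and $G^\pm$ from Proposition~\ref{prop:sat}. Let $\sigma$ exchange the colors $2j-1$ and $2j$ for every $j$, so that $\sigma X(z)=[n]\setminus X(z)$. Define
\[
\M=(\Lm_{\sigma G^+}\otimes\U_{G^+})\oplus(\Lm_{\sigma G^-}\otimes\U_{G^-}).
\]
It has $0/1$ matrices, so Proposition~\ref{prop:realize} gives $F$ with $H_k(F)\cong\M$. Its rank is zero over intervals not contained in $\Sigma$. For $I\subseteq\Sigma$, Proposition~\ref{prop:tensor} gives
\begin{equation}\label{eq:strip}
\rk_\M(I)=2\,\pi(\sigma S)\,\pi(T)+8\,\delta(\sigma S)\,\delta(T).
\end{equation}

Expand the first term into monomials. It becomes a nonnegative combination of $O(n^{20})$ functions $\ind{I\subseteq\Sigma'}$, where each $\Sigma'$ is $\Sigma$ with at most $20$ of the points $a_i,b_i$ removed. The components of $\Sigma'$ are intervals, and $I\subseteq\Sigma'$ holds if and only if $I$ lies in exactly one of them. So the first term is the rank function of an explicit list $\B$ of polynomial size.

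For a satisfying assignment $z$ we have $1,n\notin X(z)$, since $z_1=1$ and $z_\nu=0$. Hence
\[
Z_z=\{m_1,\ldots,m_{n-1}\}\cup\{a_i:i\notin X(z)\}\cup\{b_i:i\in X(z)\}
\]
is an interval whose Hasse diagram is a zigzag path from $a_1$ to $a_n$. The second term of~\eqref{eq:strip} equals $8$ on $Z_z$. Conversely, if it is nonzero on $I$, then $T=X(z)$ and $S=[n]\setminus X(z')$ for satisfying assignments $z,z'$. In particular $a_1,a_n\in I$. By~\eqref{eq:conn} we get $X(z')\subseteq X(z)$, so $z'=z$ and $I=Z_z$. The second term is therefore $8\sum_{z\models\psi}\ind{I=Z_z}$.

A subinterval of the path $Z=Z_z$ equals $Z$ exactly when it contains both ends. Thus
\[
\ind{I=Z}=\ind{I\subseteq Z}-\ind{I\subseteq Z\setminus\{a_1\}}-\ind{I\subseteq Z\setminus\{a_n\}}+\ind{I\subseteq Z\setminus\{a_1,a_n\}}.
\]
Each of these four intervals determines $z$. Each contains all the $m_i$ and misses at least $n-2>20$ points of $\Sigma$. An interval of $\B$ containing all the $m_i$ misses at most $20$ points. So none of the four belongs to $\B$, and the first claim follows from~\eqref{eq:dgm}.

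For the second claim, add isolated vertices until the number of simplices exceeds the total multiplicity of $\B$ by at least $32$. This does not change $H_k(F)$. If $\psi$ has at most one satisfying assignment, the promise now holds, and the barcode tells whether $\psi$ is satisfiable. The theorem of Valiant and Vazirani~\cite{VV86} then gives $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Algorithm}
We now give the matching positive results. The algorithm removes bars in order of decreasing size, much as the algorithm of~\cite{DKM24} does for interval decomposable modules.

\medskip
\noindent{\bf Algorithm} {\sc SignedBars} (bifiltration $F$, $k\geq0$)
\begin{itemize}
\item Step 1. Compute $\M=H_k(F)$ and start with an empty list $\B$.
\item Step 2. Let $\rho(I)=\rk_\M(I)-\sum_{(J,\lambda)\in\B}\lambda\,\ind{I\subseteq J}$. If $\rho$ vanishes on all intervals, output $\B$.
\item Step 3. Find an interval $I$ of largest cardinality with $\rho(I)\neq0$. Add $(I,\rho(I))$ to $\B$ and return to Step 2.
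\end{itemize}

\begin{proposition}\label{prop:peel}
{\sc SignedBars} outputs the signed barcode after $s$ executions of Step 3. If $\mathrm{P}=\mathrm{NP}$, it can be implemented in $(t+s)^{O(1)}$ time.
\end{proposition}
\begin{proof}
Suppose all entries of $\B$ are bars with their correct multiplicities. Then $\rho(I)$ is the total multiplicity of the unlisted bars containing $I$. So an interval with $\rho(I)\neq0$ lies in an unlisted bar, and an unlisted bar $J$ of largest cardinality has $\rho(J)=\dgm_\M(J)\neq0$. Hence Step 2 stops exactly when all bars are listed, and Step 3 adds a new bar with its multiplicity.

By Proposition~\ref{prop:cover}, multiplicities have polynomial bit length, so $\rho$ can be evaluated in polynomial time. Steps 2 and 3 reduce to polynomially many NP questions: is there an interval with $\rho(I)\neq0$, of a given cardinality, with given first few grid columns?
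\end{proof}

The modules in our reductions have large vector spaces. Over a finite field, large indecomposable summands are in fact necessary for hardness.

\begin{theorem}\label{thm:algo}
Let $\F$ be a fixed finite field and $F$ a bifiltration of size $t$. Suppose every indecomposable summand of $H_k(F)$ has dimension at most $g\geq1$ at every point. Then the multiplicity of a given interval can be computed in $2^{O(g^2)}t^{O(1)}$ time, and the signed barcode in $2^{O(g^2)}(t+s)^{O(1)}$ time.
\end{theorem}
\begin{proof}
Over a fixed finite field, a decomposition into indecomposables is computable in polynomial time~\cite{CIK97,DLav26}. Let $\N$ be any module of pointwise dimension at most $g$. We first compute $\rk_\N(J)$ by a sweep with few states.

The intervals $J$ of $\Gamma_n$ are the unions of columns $\{x\}\times[l_x,u_x]$, over consecutive values of $x$, with $l_{x+1}\leq l_x\leq u_{x+1}\leq u_x$. Consider the part of $J$ up to column $x$. Let $U_x\subseteq\N(x,l_x)$ be the image of its limit, and let $W_x\subseteq\N(x,u_x)$ be the kernel of the map to its colimit. For the first column, $U_x$ is the whole space and $W_x=0$.

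Now add column $x+1$. By commutativity, the new limit is the pullback of the old limit and $\N(x+1,l_{x+1})$ over $\N(x+1,l_x)$. Dually, the new colimit is the pushout of the old colimit and $\N(x+1,u_{x+1})$ under $\N(x,u_{x+1})$. Hence
\begin{itemize}
\item $U_{x+1}$ is the preimage in $\N(x+1,l_{x+1})$ of the image of $U_x$ in $\N(x+1,l_x)$;
\item $W_{x+1}$ is the image in $\N(x+1,u_{x+1})$ of the preimage of $W_x$ in $\N(x,u_{x+1})$.
\end{itemize}
At the last column, $\rk_\N(J)$ is the dimension of the image of $U_x$ in $\N(x,u_x)/W_x$. For given $x,l_x,u_x$ there are only $2^{O(g^2)}$ states $(U_x,W_x)$.

\emph{One multiplicity.} We evaluate Proposition~\ref{prop:cover} for each summand. In $\langle I\cup A\rangle$, the lower end $l_x$ is the least height of a point of $I\cup A$ in columns at most $x$. The upper end $u_x$ is the greatest height of such a point in columns at least $x$. (We use $+\infty$ and $-\infty$ when there is no such point.) So $l_x$ is determined by $l_{x-1}$ and column $x$ of $A$, and $u_x$ by $u_{x+1}$ and column $x$ of $A$. Each column contains at most two covers. The sets $A$ therefore correspond bijectively to paths through a layered graph whose nodes record column $x$ of $A$, the ends $l_x,u_x$, and the state. The signed sum over these paths is computed by dynamic programming.

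\emph{The barcode.} In {\sc SignedBars} we have $\rho=\sum_j\lambda_j\rk_{\N_j}$, where the $\N_j$ are the summands of $\M$ and the interval modules of the listed bars. Each question in the proof of Proposition~\ref{prop:peel} asks whether the integer
\[
\sum_I\rho(I)^2=\sum_{j,j'}\lambda_j\lambda_{j'}\sum_I\rk_{\N_j}(I)\,\rk_{\N_{j'}}(I)
\]
is positive, where $I$ ranges over intervals with a given cardinality and given first columns. Each inner sum is computed by dynamic programming, recording the current column, the cardinality so far, and the states of $\N_j$ and $\N_{j'}$. This takes $2^{O(g^2)}t^{O(1)}$ time for each of the $(t+s)^{O(1)}$ pairs.
\end{proof}

\section{Special case of point sets in the plane}
Let $Y\subset\R^2$ be finite and let $h:Y\to\R_{\geq0}$. The \emph{function-Rips bifiltration} gives each nonempty $\tau\subseteq Y$ the grade $(\operatorname{diam}\tau,\max_\tau h)$. Its degree-$0$ homology underlies density-based clustering.

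\begin{theorem}\label{thm:rips}
Computing the multiplicity of a given interval in the degree-$0$ signed barcode of a function-Rips bifiltration is GapP-hard. This holds for $Y\subset\Z^2$ and integer $h$, with all coordinates and values polynomially bounded.
\end{theorem}
\begin{proof}
Let $G$ be the planar $n$-colored graph from Theorem~\ref{thm:one}(1). Compute a visibility representation of $G$~\cite{TT86}. In it, vertices are disjoint horizontal segments. Edges are non-overlapping vertical segments that join the segments of their endpoints and meet no other vertex segment. All coordinates are integers of size $O(|G|)$.

Scale the drawing by $10n$ and take all its integer points. On each edge of color $i\geq1$, call the midpoint a \emph{switch}, and delete the other points of that edge at distance less than $n+i$ from it. Put $h=n-i$ on such a switch and $h=0$ on all non-switches.

At scale $1$ the non-switches form clusters, one for each component of $G_\emptyset$. Different clusters are more than $2n$ apart. A switch of color $i$ is at distance exactly $n+i$ from the two ends of its gap, and farther from all other points.

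Work on the finite grid containing all grades and the points $e_i=(n+i,\,n-i)$, $i\in[n]$. Let $D$ be the complement of $\bigcup_ie_i^\uparrow$. Its covers are the $e_i$, and $D(S)=D\cup\{e_i:i\in S\}$ is a downset. The limit of $H_0$ over $D(S)$ is spanned by the points with $h=0$. Since colimits commute with cokernels, the colimit is $H_0$ of the complex formed by the simplices with grade in $D(S)$. So the rank over $D(S)$ counts the components of this complex that contain a point with $h=0$.

In this complex each cluster is connected, and no edge joins two clusters directly. An edge at a switch of color $i$ has grade at least $e_i$. It is therefore present exactly when it leads to an end of the gap and $i\in S$. The rank is thus $c_G(S)+\mu\,y_n(S)$, where $\mu$ is the number of switches of color $n$. By Proposition~\ref{prop:cover} and~\eqref{eq:top}, the multiplicity of $D$ is $\widehat{c_G}([n])$.
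\end{proof}

\section{Conclusions and discussions}
No improvement in generalized rank computation can make signed barcodes over all intervals tractable, unless $\mathrm{P}=\mathrm{NP}$. The obstacle is not only the size of the output. One multiplicity is hard, and a short barcode is hard to find and even to check. A barcode that is short and positive can arise from exponential cancellation between summands, which is why algorithms for interval decomposable modules do not extend to all modules with such barcodes. For two parameters over a finite field, Theorem~\ref{thm:algo} shows that decomposing first avoids the difficulty when the summands are thin enough.

Three questions remain. Theorem~\ref{thm:promise} uses modules that need not arise in degree $0$, and we do not know whether a promised bound on the number of bars helps in that degree. Theorem~\ref{thm:euler} gives only a lower bound, and we have not shown that the spread Euler characteristic lies in GapP. Finally, the sweep in Theorem~\ref{thm:algo} uses both the finiteness of the field and the planar shape of intervals. It would be interesting to know what bounded pointwise dimension gives over the rationals, or with three parameters.

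\end{document}
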